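\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the stability of simplex slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with better constants, of the dimension-free stability of Webb's simplex slicing inequality due to Myroshnychenko, Tang, Tatarko and Tkocz. It rests on two estimates for the positive and negative parts of the normal vector, and reproves Webb's inequality along the way.
\end{abstract}

\maketitle

\section{Introduction}

A sharp inequality is stable if near equality occurs only near its extremisers. For Ball's cube slicing inequality \cite{Ball}, stability with constants independent of the dimension was obtained in \cite{CNT}. Simple proofs of Ball's inequality itself have appeared only recently, see \cite{TT}.

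For the regular simplex, Webb \cite{W} proved that a hyperplane through the barycentre cuts out the largest volume when it contains all the vertices but two. His bound also follows from Fradelizi's inequality for centred log-concave densities \cite{Fr}, and further proofs are given in \cite{BP, Dirk, MRTT}. The minimal central sections were determined by Ambrus and G\'argy\'an \cite{AG}.

The stability of Webb's bound is a theorem of Myroshnychenko, Tang, Tatarko and Tkocz \cite{MTTT}, and theirs is the only proof we know of. It runs through five cases. Its tools include both of Webb's upper bounds, a sharp bound on the maximum of a log-concave density, an optimisation over bounded densities and a numerical evaluation of Gamma functions. In this note we derive a stronger statement from two inequalities, each valid for all normal vectors and each proved here in full. The only outside facts needed are Plancherel's theorem and the log-concavity of a convolution of log-concave densities \cite{Pr}.

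\section{Results}

Let $e_1, \dots, e_{n+1}$ be the standard basis of $\R^{n+1}$, $n \geq 1$, and let $|\cdot|$ denote the Euclidean norm. Throughout, $X_0, X_1, \dots, X_{n+1}$ are independent random variables with density $e^{-x}\1_{x>0}$.

\subsection{Simplex slicing}
The central hyperplane sections of the simplex $\Delta_n = \mathrm{conv}\{e_1, \dots, e_{n+1}\}$ are the sets $\Delta_n \cap a^\perp$ with $|a| = 1$ and $\sum a_j = 0$. Write $p_a$ for the continuous density of
\[
S = \sum_{j=1}^{n+1} a_jX_j.
\]
Webb showed that
\[
\vol_{n-1}(\Delta_n \cap a^\perp) = \frac{\sqrt{n+1}}{(n-1)!}\,p_a(0),
\]
and his inequality reads $p_a(0) \leq \frac{1}{\sqrt2}$. We prove the following.

\begin{theorem}\label{thm:main}
Let $a \in \R^{n+1}$ satisfy $|a| = 1$, $\sum a_j = 0$ and $a_1 \geq \dots \geq a_{n+1}$. Put
\[
\delta(a) = \left|a - \frac{e_1-e_{n+1}}{\sqrt2}\right|^2 = 2 - \sqrt2\,(a_1 - a_{n+1}).
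\]
Then
\begin{equation}\label{eq:main}
p_a(0) \leq \frac{1}{\sqrt2} - \frac{1}{10}\min\left\{\sqrt{\delta(a)},\ \frac15\right\}.
\end{equation}
\end{theorem}

Theorem 1 of \cite{MTTT} gives the deficit $\frac{1}{10}\sqrt{\delta(a)}$ for $\delta(a) \leq \frac{1}{2000}$, and the deficit $2\sqrt2 \cdot 10^{-5}$ otherwise. Both statements are contained in \eqref{eq:main}, since $\frac{1}{10\sqrt{2000}} > 2\cdot 10^{-3}$. As $\delta(a) \leq 2$, we also get
\[
p_a(0) \leq \frac{1}{\sqrt2} - \frac{1}{71}\sqrt{\delta(a)}
\]
for all $a$, where \cite{MTTT} has $2 \cdot 10^{-5}$ in place of $\frac{1}{71}$. The order $\sqrt{\delta(a)}$ is optimal, as observed there. The separate result of \cite{MTTT} on the Lipschitzness of section functions is not considered here.

\subsection{The method}
A unit vector $a$ is an extremiser exactly when its positive and negative parts have the same length and each sits on a single coordinate. We show that the failure of either property costs a linear amount of volume. Lemma \ref{lm:balance}, the main new ingredient, deals with the lengths. Lemma \ref{lm:spread} deals with the spread of each part.

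The underlying techniques are known. Lemma \ref{lm:crossing} is a standard crossing argument, of the kind used for this problem in \cite{W, Fr, MRTT}, and the bounds \eqref{eq:Webb} drawn from it are in essence Webb's. We combine it with the classical size-bias identity \eqref{eq:Stein}, a form of the zero-bias identity of Stein's method \cite{GR}. Analogous identities for random signs and spherical vectors appear in \cite{BMNO} and \cite[Section~5.1]{TT}. The integral in Lemma \ref{lm:spread} is the one in Meyer and Pajor's formula for sections of the cross-polytope \cite{MP}. Stability for those sections is treated in \cite{CNT}, and elementary symmetric polynomials are used to estimate the integral in \cite{BP}.

\section{Proof of simplex slicing: Theorem \ref{thm:main}}

Fix $a$ as in the theorem and abbreviate $p = p_a(0)$. Since $a$ has coordinates of both signs, we can write $S = U - V$ with nonzero independent sums
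\[
U = \sum_{a_j>0} a_jX_j, \qquad V = \sum_{a_j<0} |a_j|X_j.
\]
Their densities $f_U$, $f_V$ are log-concave, square integrable and positive on $(0,\infty)$. Hence
\begin{equation}\label{eq:conv}
p_a(x) = \int_\R f_U(x+y)f_V(y)\,\dd y
\end{equation}
is continuous, positive and log-concave on $\R$. Define $\alpha, \beta > 0$ and $\eta$ by
\[
\alpha^2 = \sum_{a_j>0} a_j^2, \qquad \beta^2 = \sum_{a_j<0} a_j^2, \qquad \eta = \alpha^2 - \beta^2.
\]
Thus $\alpha^2+\beta^2 = 1$ and $4\alpha^2\beta^2 = 1-\eta^2$.

\subsection{Auxiliary results}

We first compare $p_a$ with a two-sided exponential function. As $\E S = 0$, there is $\mu > 0$ such that
\[
\int_0^\infty x\,p_a(x)\,\dd x = \int_0^\infty x\,p_a(-x)\,\dd x = p\mu^2.
\]

\begin{lemma}\label{lm:crossing}
Let $\varphi\colon [0,\infty) \to \R$ be continuous, of at most polynomial growth, with $\varphi(x)/x$ nonincreasing on $(0,\infty)$. Then, for either sign,
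\begin{equation}\label{eq:crossing}
\int_0^\infty \varphi(x)\,p_a(\pm x)\,\dd x \geq p\int_0^\infty \varphi(x)\,e^{-x/\mu}\,\dd x.
\end{equation}
Moreover,
\begin{equation}\label{eq:Webb}
\max_j |a_j| \leq \mu \leq \frac{1}{2p}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a sign and let $h(x) = p_a(\pm x) - pe^{-x/\mu}$ for $x \geq 0$. By log-concavity, $\{h \geq 0\}$ is an interval containing $0$. By the choice of $\mu$, we have $\int_0^\infty xh(x)\,\dd x = 0$. So there is $x_0 \in (0,\infty)$ with $h \geq 0$ on $(0,x_0)$ and $h \leq 0$ on $(x_0,\infty)$, and
\[
\int_0^\infty \varphi(x)h(x)\,\dd x = \int_0^\infty \left(\frac{\varphi(x)}{x} - \frac{\varphi(x_0)}{x_0}\right)xh(x)\,\dd x \geq 0.
\]
This is \eqref{eq:crossing}. Taking $\varphi = 1$ and adding over the two signs gives $1 \geq 2p\mu$.

We have also seen that $p_a(x) \leq pe^{-|x|/\mu}$ for large $|x|$, so $\E e^{S/c} < \infty$ whenever $|c| > \mu$. On the other hand, $\E e^{S/a_j} = \infty$ for $a_j \neq 0$, because $\E e^{X_j} = \infty$. Hence $|a_j| \leq \mu$.
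\end{proof}

The next estimate already contains Webb's inequality.

\begin{lemma}\label{lm:balance}
We have $p^{-2} \geq 2 + \frac23|\eta|$.
\end{lemma}

\begin{proof}
Let $\psi(x) = (x+\mu)\1_{x>0}$. Since $X_j + X_0$ has density $xe^{-x}\1_{x>0}$, we have $\E[X_j\psi(S)] = \E\psi(S+a_jX_0)$. Multiplying by $a_j$, summing and using $\sum a_j = 0$, we get
\begin{equation}\label{eq:Stein}
\E[S\psi(S)] = \sum_{j=1}^{n+1} a_j\,\E\big[\psi(S+a_jX_0) - \psi(S)\big].
\end{equation}
For real $x, c \neq 0$,
\[
c\,\E\big[\psi(x+cX_0) - \psi(x)\big] = c^2\1_{x>0} + |c|(\mu+c)\,e^{x/c}\1_{cx<0}.
\]
Indeed, the first term is what we would get if $x + cX_0$ never crossed the origin. A crossing is possible only when $cx<0$. It then has probability $e^{x/c}$, and conditionally on it $x+cX_0$ is distributed as $cX_0$. So on a crossing $\psi$ gains (if $c>0$) or loses (if $c<0$) a further $\mu + c$ on average.

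Since $\sum a_j^2 = 1$, identity \eqref{eq:Stein} becomes
\[
\E[S\psi(S)] = \PP(S>0) + \sum_{a_j \neq 0} |a_j|(\mu+a_j)\,\E\big[e^{S/a_j}\1_{a_jS<0}\big].
\]
By \eqref{eq:Webb}, every term of the last sum is nonnegative, and we keep only those with $a_j>0$. Applying \eqref{eq:crossing} with $\varphi(x)$ equal to $-x(x+\mu)$, $1$ and $e^{-x/a_j}$ gives, in turn,
\[
\E[S\psi(S)] \leq 3p\mu^3, \qquad \PP(S>0) \geq p\mu, \qquad \E\big[e^{S/a_j}\1_{S<0}\big] \geq \frac{p\mu a_j}{\mu+a_j}.
\]
Therefore $3p\mu^3 \geq p\mu(1+\alpha^2)$. Together with \eqref{eq:Webb}, this yields
\[
p^{-2} \geq 4\mu^2 \geq \tfrac43(1+\alpha^2) = 2 + \tfrac23\eta.
\]
Passing from $S$ to $-S$ preserves $p$ and changes the sign of $\eta$, which completes the proof.
\end{proof}

To measure how spread out the two parts of $a$ are, define $r_+, r_- \geq 0$ by
\begin{equation}\label{eq:r}
a_1^2 = \alpha^2\left(1-\tfrac12 r_+^2\right), \qquad a_{n+1}^2 = \beta^2\left(1-\tfrac12 r_-^2\right).
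\end{equation}

\begin{lemma}\label{lm:spread}
We have $p^{-4} \geq 4(1-\eta^2)(1+r_+)(1+r_-)$.
\end{lemma}

\begin{proof}
Put $c = \frac12\alpha^2r_+$. With all indices running over the positive coordinates of $a$,
\[
\sum_{i<j} a_i^2a_j^2 = \frac12\Big(\alpha^4 - \sum_j a_j^4\Big) \geq \frac12\alpha^2(\alpha^2-a_1^2) = c^2,
\]
so $\prod_j(1+a_j^2t^2) \geq 1+\alpha^2t^2+c^2t^4$. The characteristic function of $U$ has squared modulus $\prod_j (1+a_j^2t^2)^{-1}$. By Plancherel's theorem,
\[
\|f_U\|_2^2 \leq \frac1\pi\int_0^\infty \frac{\dd t}{1+\alpha^2t^2+c^2t^4} = \frac{1}{2\sqrt{\alpha^2+2c}} = \frac{1}{2\alpha\sqrt{1+r_+}}.
\]
(The integral is classical. For $c>0$, average it with its image under $t \mapsto 1/(ct)$ and substitute $y = ct - 1/t$ to get $\frac12\int_\R (y^2+\alpha^2+2c)^{-1}\dd y$.) The same bound holds for $f_V$, with $\beta$ and $r_-$. By \eqref{eq:conv} and the Cauchy--Schwarz inequality, $p \leq \|f_U\|_2\|f_V\|_2$. Hence
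\[
p^{-4} \geq 16\alpha^2\beta^2(1+r_+)(1+r_-) = 4(1-\eta^2)(1+r_+)(1+r_-). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $s = \min\{\sqrt{\delta(a)}, \frac15\}$. We claim that
\begin{equation}\label{eq:goal}
p^{-2} \geq 2 + \tfrac23 s.
\end{equation}
If $|\eta| \geq s$, this follows from Lemma \ref{lm:balance}. Suppose then that $|\eta| < s$, so that
\[
(\alpha+\beta)^2 = 1+\sqrt{1-\eta^2} \geq 2-s^2.
\]
If both $r_+$ and $r_-$ were smaller than $s$, then \eqref{eq:r} would give
\[
2-\delta(a) = \sqrt2\,(a_1-a_{n+1}) > (\alpha+\beta)\sqrt{2-s^2} \geq 2-s^2,
\]
contrary to $s^2 \leq \delta(a)$. So one of them is at least $s$, and Lemma \ref{lm:spread} yields
\[
\tfrac14p^{-4} \geq (1-s^2)(1+s) = \left(1+\tfrac{s}{3}\right)^2 + s\left(\tfrac13 - \tfrac{10}{9}s - s^2\right) \geq \left(1+\tfrac{s}{3}\right)^2,
\]
because $s \leq \frac15$. This proves \eqref{eq:goal}.

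Finally, $(2+\frac23s)^{-1/2} \leq \frac{1}{\sqrt2} - \frac{s}{10}$ for $0 \leq s \leq \frac15$. By convexity of the left hand side it suffices to check the endpoints: there is equality at $s=0$, and at $s = \frac15$ we have $\sqrt{15/32} < 0.685 < \frac{1}{\sqrt2} - \frac{1}{50}$. Thus \eqref{eq:goal} implies \eqref{eq:main}. \qed

\begin{thebibliography}{99}

\bibitem{AG} G. Ambrus, B. G\'argy\'an, Minimal central slices of the regular simplex. Preprint (2026), arXiv:2609.12714.

\bibitem{Ball} K. Ball, Cube slicing in $\R^n$. Proc. Amer. Math. Soc. 97 (1986), 465--473.

\bibitem{BMNO} A. Bara\'nski, D. Murawski, P. Nayar, K. Oleszkiewicz, On the optimal $L_p$--$L_4$ Khintchine inequality. Preprint (2025).

\bibitem{BP} S. Brazitikos, C. Pandis, Restricted hyperplane sections of the cross-polytope and the simplex. Preprint (2026), arXiv:2606.07163.

\bibitem{CNT} G. Chasapis, P. Nayar, T. Tkocz, Slicing $\ell_p$-balls reloaded: stability, planar sections in $\ell_1$. Ann. Probab. 50 (2022), 2344--2372.

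\bibitem{Dirk} H. Dirksen, Sections of the regular simplex -- volume formulas and estimates. arXiv:1509.06408.

\bibitem{Fr} M. Fradelizi, Hyperplane sections of convex bodies in isotropic position. Beitr\"age Algebra Geom. 40 (1999), 163--183.

\bibitem{GR} L. Goldstein, G. Reinert, Stein's method and the zero bias transformation with application to simple random sampling. Ann. Appl. Probab. 7 (1997), 935--952.

\bibitem{MRTT} J. Melbourne, M. Roysdon, C. Tang, T. Tkocz, From simplex slicing to sharp reverse H\"older inequalities. arXiv:2505.00944.

\bibitem{MP} M. Meyer, A. Pajor, Sections of the unit ball of $\ell_p^n$. J. Funct. Anal. 80 (1988), 109--123.

\bibitem{MTTT} S. Myroshnychenko, C. Tang, K. Tatarko, T. Tkocz, Stability of simplex slicing. arXiv:2403.11994.

\bibitem{Pr} A. Pr\'ekopa, On logarithmic concave measures and functions. Acta Sci. Math. (Szeged) 34 (1973), 335--343.

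\bibitem{TT} C. Tang, T. Tkocz, Szarek and Ball made simple. Preprint (2026), arXiv:2610.28384.

\bibitem{W} S. Webb, Central slices of the regular simplex. Geom. Dedicata 61 (1996), 19--28.

\end{thebibliography}

\end{document}
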